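\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\W}{W^{1,2,p}}
\newcommand{\Wl}{W^{1,2,p}_{loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\scshape Sharp regularity for nonlinear parabolic\\ obstacle problems with kinked obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
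We prove that fully nonlinear parabolic obstacle problems with a convex VMO principal part are solvable in $\Wl$, for every $p>d+1$, whenever the obstacle is a continuous viscosity subsolution up to an error in $L^p_{loc}$. When the obstacle is the supremum of a family in $\W$, we find the exact condition on the entropy numbers of the family that guarantees this regularity. Boundedness of the family, which is the hypothesis of a theorem of Durandard and Strulovici, turns out to be insufficient even for the heat equation. Under their hypotheses we prove instead that the spatial gradient is H\"older continuous, with the optimal exponent $1-(d+2)/p$. At contact points the estimate needs neither convexity nor VMO regularity of the operator.
\end{abstract}

\section{Introduction}

Let $\X\subset\R^d$ be bounded and open, let $T<\infty$, and put $\Y=[0,T)\times\X$ and $\partial\Y=\bar\Y\setminus\Y$. This paper is about the obstacle problem
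\begin{equation}\label{eq:obs}
\begin{cases}
\max\{u_t+F(t,x,u,u_x,u_{xx}),\ g-u\}=0&\text{on }\Y,\\
u=b&\text{on }\partial\Y,
\end{cases}
\end{equation}
for a uniformly elliptic operator $F$ that is measurable in $(t,x)$.

Problem \eqref{eq:obs} is the dynamic programming equation of an agent who controls a diffusion and collects $g$ when she stops it. If she also selects an action $a\in A$ at that moment, then $g=\sup_a g^a$, and $g$ has kinks. Two questions are then of interest. Does $u$ have the Sobolev derivatives that a verification argument requires? Does it paste smoothly onto $g$, so that the agent never stops at a kink, as in the investment model of D\'ecamps, Mariotti and Villeneuve \cite{DMV}?

Durandard and Strulovici \cite[Theorem 1]{DS} study these questions for Lipschitz $\X$, $p>d+2$, and operators whose principal part is convex and has vanishing mean oscillation (VMO). They assert that, if $(g^a)$ is bounded in $\W(\Y)$, then \eqref{eq:obs} has a solution that satisfies, on compact sets $\Y'\subset\Y$,
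\begin{equation}\label{eq:DS}
\|u\|_{\W(\Y')}\le C\Big(1+\sup_a\|g^a\|_{\W(\Y)}+\|G\|_{L^p(\Y)}+\|b\|_{L^\infty(\Y)}\Big),
\end{equation}
where $G$ bounds $|F(\cdot,0,0,0)|$. We show that this assertion is false as stated. For $I$ actions the best constant in \eqref{eq:DS} is of order $I^{1/p}$, and for infinitely many actions there may be no Sobolev solution. We replace it by three sharp results.

Theorem \ref{th:1} gives $\Wl$ solutions under the one-sided condition $g_t+F(\cdot,g,g_x,g_{xx})\ge-f$, understood in the viscosity sense, with $f\in L^p_{loc}$. The obstacle need not be a supremum and no derivatives are assumed of it. The theorem lowers the exponent to $p>d+1$, replaces the Lipschitz condition on $\X$ by a density condition, and covers every continuous convex obstacle, including those with unbounded gradient.

Theorem \ref{th:2} treats suprema. In terms of the entropy numbers $e_k$ of $(g^a)$ in $\W$, Sobolev regularity holds if $\sum_k2^{k/p}e_k<\infty$. For each rate of decay that makes the series diverge, there is a counterexample.

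Theorem \ref{th:3} shows that \eqref{eq:DS} becomes true, under the hypotheses of \cite{DS}, when its left side is replaced by the parabolic $C^{1,\alpha}$ norm with $\alpha=1-(d+2)/p$. This exponent is optimal. Thus the conclusions of \cite{DS} on smooth pasting are correct. We prove them for a much larger class of obstacles and, at contact points, for arbitrary measurable uniformly elliptic operators.

Several earlier results are close to ours. Byun, Lee, Oh and Park \cite{BLOP} and Byun, Han and Oh \cite{BHO} obtain Sobolev estimates for linear parabolic or fully nonlinear elliptic problems whose obstacle is itself a Sobolev function. One-sided bounds such as \eqref{eq:LS} below go back to Lewy and Stampacchia \cite{LS}; see Klimsiak \cite{Kl} for irregular obstacles in the setting of Dirichlet forms. Tateyama \cite{Ta} constructs viscosity solutions of parabolic problems with two continuous obstacles and unbounded coefficients, and proves a H\"older gradient estimate for obstacles in $C^{1,\beta}$, which cannot have kinks. The existence statement in Theorem \ref{th:1}(a) is a variant of his. For smoother data see Petrosyan and Shahgholian \cite{PS}. In the elliptic case, Jain \cite{Ja} treats semiconvex obstacles for convex or concave operators $F(u_{xx})$, and Braga, Figalli and Moreira \cite{BFM} treat semiconvex supersolutions. We know of no earlier form of Theorem \ref{th:2}.

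Our proofs use the theory of equations without obstacle of Dong, Krylov and Li \cite{DKL} and Krylov \cite{Kr}. Theorem \ref{th:1} uses the bounded penalization of \cite{BLOP,DS}, but compares the penalized solution with the obstacle in the viscosity sense, so that no induction on the number of actions is needed. The positive half of Theorem \ref{th:2} is Kolmogorov's chaining, in the $L^p$ form due to Pisier \cite{Pi}. The counterexample is a series of Takagi type. Theorem \ref{th:3} follows the idea of Caffarelli and Kinderlehrer \cite{CK} of applying Harnack's inequality at a contact point. An approximate comparison principle takes the place of the upper bound on the obstacle, which is not available here.

\subsection{Outline of the Paper}

Section \ref{sec:pre} fixes notation and solution concepts. Section \ref{sec:main} contains the assumptions and the three theorems, and Section \ref{sec:app} applies them to an investment problem. The theorems are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}. No result of \cite{DS} is used.

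\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

\begin{itemize}
\item Throughout, $d+1<p<\infty$. The space $\W$ consists of the functions $v$ with $v,v_t,v_x,v_{xx}\in L^p$. The subscript $loc$ refers to compact subsets; those of $\Y$ may meet $\{t=0\}$. Norms without a domain are taken over $\Y$.

\item Points are written $z=(t,x)$, and $\varrho(z,z')=|x-x'|+|t-t'|^{1/2}$. A cylinder is a set $Q=[s_1,s_2)\times\Omega$ with $\Omega$ bounded and open, and $\partial Q=\bar Q\setminus Q$. We put
\[
Q_r(z)=[t,t+r^2)\times B_r(x),\qquad D_r(z)=\{s\ge0:|s-t|<r^2\}\times B_r(x).
\]

\item For $0<\delta\le1$, $\Y_\delta=\{z\in\Y:Q_\delta(z)\subset\Y\}$. These compact sets exhaust $\Y$.

\item Constants $0<\lambda\le\Lambda$ and $R>0$ are fixed. Pucci's operators $\Pu^+(M)$ and $\Pu^-(M)$ are the maximum and minimum of $\operatorname{tr}(BM)$ over symmetric $B$ with eigenvalues in $[\lambda,\Lambda]$. We write
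\[
\F[v]=v_t+F(z,v,v_x,v_{xx}),\qquad \M^\pm v=v_t+\Pu^\pm(v_{xx})\pm R|v_x|.
\]
The operator $\M^+$ is subadditive, and $\M^+(-v)=-\M^-v$.

\item Unless we say otherwise, $C$ depends only on $d,p,\lambda,\Lambda,R,T,\operatorname{diam}\X,\delta$ and, where Assumption \ref{a:vmo} is in force, on the modulus $\eta$.
\end{itemize}

\subsection{Solution concepts and definitions}

\begin{definition}
An \emph{$L^p$-solution} of \eqref{eq:obs} is a function $u\in\Wl(\Y)\cap C(\bar\Y)$ that equals $b$ on $\partial\Y$ and satisfies the equation almost everywhere.
\end{definition}

Viscosity inequalities are meant in the $L^p$ sense of \cite{CKS}.

\begin{definition}\label{d:visc}
A continuous function $v$ satisfies $\F[v]\ge h$ \emph{in the viscosity sense} on a set if there are no interior point $z_0$, number $\ep>0$ and function $\varphi$, of class $\W$ near $z_0$, such that $v-\varphi$ has a local maximum at $z_0$ and
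\[
\varphi_t+F(z,v,\varphi_x,\varphi_{xx})\le h-\ep\quad\text{a.e. near }z_0 .
\]
The inequality $\F[v]\le h$ is defined symmetrically. A \emph{viscosity solution} of \eqref{eq:obs} is a function $u\in C(\bar\Y)$ with $u\ge g$ and $u|_{\partial\Y}=b$ such that, in the viscosity sense, $\F[u]\le0$ on $\Y$ and $\F[u]\ge0$ on $\Y\cap\{u>g\}$. Points of $\Y\cap\{u=g\}$ are \emph{contact points}.
\end{definition}

By Lemma \ref{l:stab}(a) below, $L^p$-solutions are viscosity solutions.

\begin{definition}
A nonnegative function $f\in L^p_{loc}(\Y)$ is a \emph{defect} of $g$ if $\F[g]\ge-f$ on $\Y$ in the viscosity sense.
\end{definition}

\section{Main Results}\label{sec:main}

We begin with the domain and the data.

\begin{assumption}\label{a:dom}
For every $\bar x\in\partial\X$, $\limsup_{r\to0}|B_r(\bar x)\setminus\X|/|B_r|>0$.
\end{assumption}

Lipschitz domains have this property, and so do many domains with outward cusps or fractal boundaries. No uniformity in $\bar x$ is required.

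\begin{assumption}\label{a:data}
The functions $b$ and $g$ are continuous on $\bar\Y$, and $g\le b$ on $\partial\Y$.
\end{assumption}

\begin{assumption}\label{a:sc}
$F$ is measurable and $|F(\cdot,0,0,0)|\le G\in L^p(\Y)$. There is a modulus of continuity $\omega$ with $\omega(s)\le R(1+s)$ such that, for all values of the arguments,
\[
F(z,y,q,M)-F(z,y',q',M')\le\Pu^+(M-M')+\omega(|y-y'|+|q-q'|).
\]
\end{assumption}

Up to the value of $R$, these are the structure and growth conditions of \cite{DS}. Exchanging the arguments gives the matching lower bound with $\Pu^-$. In particular
\begin{equation}\label{eq:pucci}
\M^-v-G-R(1+|v|)\le\F[v]\le\M^+v+G+R(1+|v|).
\end{equation}

\begin{assumption}\label{a:vmo}
We have $|F(z,0,0,M)-F_0(z,M)|\le G(z)$, where $F_0$ is measurable, convex in $M$, and satisfies $F_0(z,0)=0$ and $F_0(z,M)-F_0(z,M')\le\Pu^+(M-M')$. There is a modulus $\eta$ such that, for all $Q=Q_r(z')\subset\Y$,
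\[
\frac1{|Q|}\int_Q\sup_{M\ne0}\frac{|F_0(z,M)-(F_0)_Q(M)|}{|M|}\,dz\le\eta(r),
\]
where $(F_0)_Q(M)$ is the average of $F_0(\cdot,M)$ over $Q$.
\end{assumption}

The convexity and VMO hypotheses of \cite{DS} give this with $F_0(z,M)=F(z,0,0,M)-F(z,0,0,0)$. The oscillation condition cannot simply be dropped from a $\W$ theory, even for linear equations with $d=1$ \cite{DL}. The next assumption is not needed for existence or regularity.

\begin{assumption}\label{a:mon}
For some $\kappa\ge0$, $F(z,y,q,M)-\kappa y$ is nonincreasing in $y$.
\end{assumption}

Set $N_0=1+\|G\|_{L^p}+\|b\|_{L^\infty}+\|g\|_{L^\infty}$.

\begin{theorem}\label{th:1}
Let $p>d+1$ and let Assumptions \ref{a:dom}--\ref{a:vmo} hold.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:obs} has a viscosity solution, which is unique under Assumption \ref{a:mon}. Every viscosity solution $u$ satisfies $\|u\|_{L^\infty}\le CN_0$. On $\Y\cap\{u>g\}$ it is of class $\Wl$ and $\F[u]=0$ a.e.
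\item[(b)] If $g$ has a defect $f$, then every viscosity solution is an $L^p$-solution, and
\begin{gather}
-f\,\one_{\{u=g\}}\le\F[u]\le0\quad\text{a.e. on }\Y,\label{eq:LS}\\
\|u\|_{\W(\Y_{2\delta})}\le C\big(N_0+\|f\|_{L^p(\Y_\delta\cap\{u=g\})}\big).\label{eq:est}
\end{gather}
\item[(c)] Suppose also that Assumption \ref{a:mon} holds and $b=g$. For $c\ge0$ let $u^c$ solve \eqref{eq:obs} with $F-c$ in place of $F$. Then $g$ has a defect if and only if each $u^c$ is an $L^p$-solution of its problem and the negative parts $(\F[u^c])^-$ are bounded in $L^p_{loc}(\Y)$, uniformly in $c$.
\end{enumerate}
\end{theorem}

In a stopping problem $c$ is a cost of waiting. Part (c) says that the hypothesis of (b) is necessary for a bound that is independent of this cost.

\begin{corollary}\label{c:1}
Under the assumptions of Theorem \ref{th:1}, $g$ has a defect in each of the following cases.
\begin{enumerate}
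\item[(i)] $g=\sup_ag^a$, where $g^a\in\Wl(\Y)$ and $\F[g^a]\ge-f$ a.e., for one nonnegative $f\in L^p_{loc}(\Y)$ and all $a$. In this case $f$ is a defect.
\item[(ii)] The distributions $g_t$ and $g_{xx}$ are bounded below in the interior of each $\Y_\delta$. This includes all convex functions of $x$ that are continuous on $\bar\X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is Lemma \ref{l:stab}(a),(b). In case (ii) the mollifications of $g$ obey the same lower bounds. They are bounded and uniformly semiconvex in $x$, so their spatial gradients are bounded away from $\partial\Y$. By \eqref{eq:pucci} and Lemma \ref{l:stab}(a),(b), $\F[g]\ge-G-L_\delta$ on $\Y_{2\delta}$ in the viscosity sense, for some constant $L_\delta$. Hence $G$ plus a suitable locally bounded function is a defect.
\end{proof}

We turn to families $(g^a)_{a\in A}\subset\W(\Y)$. Put $e_0=\sup_a\|g^a\|_{\W}$. For $k\ge1$, let $e_k$ be the infimum of the radii $r$ such that $2^k$ balls of radius $r$ in $\W(\Y)$ cover the family.

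\begin{theorem}\label{th:2}
Let $p>d+1$, and write $g=\sup_ag^a$ and $E=\sum_{k\ge0}2^{k/p}e_k$.
\begin{enumerate}
\item[(a)] If Assumptions \ref{a:dom}--\ref{a:vmo} hold and $E<\infty$, then \eqref{eq:obs} has an $L^p$-solution, and
\[
\|u\|_{\W(\Y_{2\delta})}\le C(N_0+E).
\]
\item[(b)] If $A$ has $I$ elements, then $E\le CI^{1/p}e_0$. In the resulting estimate, $I^{1/p}$ cannot be replaced by $o(I^{1/p})$, even for the heat operator $F=\operatorname{tr}M$ on a cube.
\item[(c)] Let $\X$ be any nonempty bounded open set, let $b=0$, and let $F$ be any operator that satisfies Assumptions \ref{a:sc} and \ref{a:mon} and $F(\cdot,0,0,0)=0$. Let $(\ep_k)_{k\ge0}$ be positive and nonincreasing, with $\sum_k2^{k/p}\ep_k=\infty$. Then there is a continuous map $a\mapsto g^a$ from $A=\{0,1\}^{\mathbb N}$ to $\W(\Y)\cap C(\bar\Y)$ such that $e_k\le\ep_k$ for all $k$, Assumption \ref{a:data} holds, and \eqref{eq:obs} has no $L^p$-solution. For the heat operator, under Assumption \ref{a:dom}, the viscosity solution is not even in $W^{1,2,1}_{loc}$.
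\end{enumerate}
\end{theorem}

\begin{remark}
For the heat operator on a ball and $p>d+2$, the example in (c) satisfies all the hypotheses of \cite[Theorem 1]{DS}. The gap in \cite{DS} is at the end of the proof of their Lemma 2. On the contact set, $\F[u]$ equals $\F[g^a]$ for an index $a$ that varies from point to point. Its norm is therefore controlled by $\|\max_a|\F[g^a]|\|_{L^p}$, and not by $\max_a\|\F[g^a]\|_{L^p}$.
\end{remark}

For gradient estimates, let $p>d+2$ and $\alpha=1-(d+2)/p$. Fix a nondecreasing function $\vartheta$ on $(0,\infty)$ such that $\vartheta(0+)=0$, $\vartheta(1)=1$, and $r^{-\alpha}\vartheta(r)$ is nonincreasing. Put $\Theta(r)=r\vartheta(r)$. The main example is $\vartheta(r)=r^\alpha$, but $\vartheta$ may tend to zero arbitrarily slowly.

\begin{assumption}\label{a:one}
For each $\delta$ there is a constant $K$ with the following property. For every $z_0\in\Y_\delta$ there is an affine function $\ell_{z_0}$ of $x$, with slope at most $K$ and $\ell_{z_0}(x_0)=g(z_0)$, such that
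\[
g\ge\ell_{z_0}-K\Theta(r)\quad\text{on }Q_r(z_0),\qquad0<r\le\delta.
\]
\end{assumption}

This condition constrains $g$ only from below and only forward in time.

\begin{theorem}\label{th:3}
Let $p>d+2$ and let Assumptions \ref{a:data}, \ref{a:sc} and \ref{a:one} hold. Let $u$ be a viscosity solution of \eqref{eq:obs}, and put $N=1+\|G\|_{L^p}+\|u\|_{L^\infty}+K$.
\begin{enumerate}
\item[(a)] At every contact point $z_0\in\Y_{2\delta}$,
\begin{equation}\label{eq:fit}
|u-\ell_{z_0}|\le CN\Theta(r)\quad\text{on }D_r(z_0),\qquad0<r\le\delta/2 .
\end{equation}
In particular $u(t_0,\cdot)$ and $g(t_0,\cdot)$ are differentiable at $x_0$, with the same gradient.
\item[(b)] If Assumptions \ref{a:dom} and \ref{a:vmo} also hold, then $u_x$ exists everywhere on $\Y$. For $z_0,z_1\in\Y_{3\delta}$ and $0<r\le\delta/4$,
\begin{gather}
|u-u(z_0)-u_x(z_0)\cdot(x-x_0)|\le CN\Theta(r)\quad\text{on }Q_r(z_0),\label{eq:taylor}\\
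|u_x(z_0)|\le CN,\qquad|u_x(z_0)-u_x(z_1)|\le CN\vartheta(\varrho(z_0,z_1)).\label{eq:grad}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:2}
Let $\X$ be Lipschitz, let $p>d+2$, and let Assumptions \ref{a:sc} and \ref{a:vmo} hold. Suppose that $b\in C(\bar\Y)$, that $g=\sup_ag^a\le b$ on $\partial\Y$, and that $e_0<\infty$. Then \eqref{eq:obs} has a viscosity solution, which is unique under Assumption \ref{a:mon}. Every viscosity solution satisfies \eqref{eq:taylor} and \eqref{eq:grad} with $\vartheta(r)=r^\alpha$, with $N=1+e_0+\|G\|_{L^p}+\|b\|_{L^\infty}$, and with $C$ depending also on $\X$. The exponent $\alpha$ cannot be increased.
\end{corollary}

\begin{proof}
By the embedding (R5) below, the $g^a$ are equicontinuous and bounded by $Ce_0$, so $g$ is continuous and $\|g\|_{L^\infty}\le Ce_0$. For the same reason each $g^a$ satisfies Assumption \ref{a:one}, with its own tangent plane and $K=Ce_0$. Given $z_0$, choose $a_j$ such that $g^{a_j}(z_0)\to g(z_0)$ and $g^{a_j}_x(z_0)$ converges. In the limit we obtain Assumption \ref{a:one} for $g$. Now apply Theorems \ref{th:1}(a) and \ref{th:3}(b).

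For optimality, let $\alpha<\beta<\beta'<1$ and fix an interior point $z_0$. Since $\varrho(\cdot,z_0)^{\beta-1}$ is locally in $L^p$, there is $g\in\W(\Y)$ with $g_t+\Delta g=-\varrho(\cdot,z_0)^{\beta-1}$. For the heat operator and $b=g$, the solution is $u=g$. Suppose the remainder in \eqref{eq:taylor} were $O(r^{1+\beta'})$. Testing the equation against a rescaled nonnegative bump supported in $Q_r(z_0)$ would give $r^{\beta-1}=O(r^{\beta'-1})$ as $r\to0$, which is false.
\end{proof}

\section{Application: Robust Investment with a Continuum of Projects}\label{sec:app}

The robust investment model of \cite[Section 4]{DS} leads to \eqref{eq:obs} on a Lipschitz domain, with $b=g=\sup_ag^a$ and
\[
F(z,y,q,M)=\tfrac12\operatorname{tr}(\sigma\sigma'M)+\min_{|\xi|\le H}\big\{(\mu+\sigma\xi)\cdot q+\tfrac\gamma2|\xi|^2\big\}-\rho y .
\]
Here $\mu(z)$ is bounded, $\sigma(z)$ is bounded, VMO and uniformly nondegenerate, and $\gamma,\rho,H\ge0$. Assumptions \ref{a:sc}--\ref{a:mon} hold with $G=0$. That model has finitely many projects. Our results allow a continuum, as when the investor also chooses a capacity.

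Let $p>d+2$. For any family of payoffs that is bounded in $\W$, Corollary \ref{c:2} gives a unique viscosity solution with a H\"older continuous gradient, and $g$ has no kink on the contact set. Suppose in addition that $A\subset\R^m$ is bounded and that $a\mapsto g^a$ is $\beta$-H\"older with values in $\W$. Then $e_k=O(2^{-k\beta/m})$, so Theorem \ref{th:2}(a) gives an $L^p$-solution as soon as $\beta p>m$. If the payoffs are convex in $x$ and independent of $t$, Corollary \ref{c:1}(ii) gives one with no restriction on $A$.

Finally, suppose that the investor and nature both act on the volatility. The operator is then of Isaacs type and need not be convex. As long as it is uniformly elliptic, Theorem \ref{th:3}(a) gives smooth pasting for every viscosity solution, even if the coefficients are only measurable.

\section{Proof of Theorem \ref{th:1}}\label{sec:p1}

We first list the results on equations without obstacle that we use. We then establish comparison and stability, construct a solution when the obstacle has a defect, and pass to the general case.

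\subsection{Known results}

\begin{enumerate}
\item[(R1)] \emph{Maximum principle} \cite{Kr76,Tso}. Let $Q$ be a cylinder and let $w\in C(\bar Q)$ satisfy $w\le0$ on $\partial Q$. Suppose that in the interior of $Q\cap\{w>0\}$ the function $w$ is of class $\Wl$ and $w_t+\Pu^+(w_{xx})+L|w_x|+Lw\ge-h$. Then $w\le C\|h\|_{L^p(Q)}$, where $C$ depends on $d,p,\lambda,\Lambda,L$ and a bound for $\operatorname{diam}Q$. If $Q\subset Q_r(z)$ with $r\le1$, scaling improves the constant to $Cr^{2-(d+2)/p}$.

\item[(R2)] \emph{Growth lemma} \cite{KS,Wa,KST}. For each $\tau\in(0,1)$ there is a constant $C_\tau$ with the following property. If $r\le1$, $v\ge0$ is continuous on $Q_{2r}(z)$, and $\M^-v\le h$ there in the viscosity sense, then
\[
v\le C_\tau\big(v(z)+r^{2-(d+2)/p}\|h\|_{L^p(Q_{2r}(z))}\big)
\]
on $Q_r(z)$, outside a set of measure at most $\tau|Q_r|$. This is Chebyshev's inequality combined with the weak Harnack inequality on $[t+\tau r^2/2,t+r^2)\times B_r(x)$. For $L^p$-viscosity supersolutions the latter follows from \cite[Theorem 3.1]{KST} by the usual chain of small cylinders.

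\item[(R3)] \emph{Solvability} \cite[Theorems 1.7 and 1.9]{Kr}. Let $F_0$ be as in Assumption \ref{a:vmo}, let $Q$ be a cylinder with smooth base and $\bar Q\subset\Y$, and let $\phi$ be smooth. Let $H(z,y,q,M)$ be measurable, continuous in $(y,q,M)$, and elliptic with constants $\lambda,\Lambda$. Suppose that $|H-F_0|\le R(|y|+|q|)+\bar G(z)$ with $\bar G$ bounded. Then $v_t+H(z,v,v_x,v_{xx})=0$ has a solution $v\in\W(Q)$ equal to $\phi$ on $\partial Q$, and
\[
\|v\|_{\W(Q)}\le C_Q\big(\|\bar G\|_{L^p(Q)}+\|\phi\|_{\W(Q)}+\|v\|_{L^\infty(Q)}\big).
\]
The existence theorem is applied here with an exponent above $\max\{p,d+2\}$. The estimate holds for every $p>d+1$.

\item[(R4)] \emph{Interior estimate} \cite[Lemma 3.4]{Kr}. Let $z\in\Y_{2\delta}$ and $2r\le\delta$. If $v\in\W(Q_{2r}(z))$ and $|v_t+F_0(\cdot,v_{xx})|\le h+R|v_x|$, then
\[
\big\||v_t|+|v_{xx}|+r^{-1}|v_x|\big\|_{L^p(Q_r(z))}\le C\Big(\|h\|_{L^p(Q_{2r}(z))}+r^{(d+2)/p-2}\sup_{Q_{2r}(z)}|v|\Big).
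\]
The cited lemma, applied to $F_0$ plus a bounded measurable drift, bounds $v_{xx}$. Interpolation then bounds $v_x$, and the inequality bounds $v_t$.

\item[(R5)] \emph{Embedding} \cite[Lemma II.3.3]{LSU}. On a cylinder $Q$ with Lipschitz base, $\W(Q)$ embeds compactly in $C(\bar Q)$. If $p>d+2$, the $\W$ norm also controls $\sup|v_x|$, the $\alpha$-H\"older constant of $v_x$ with respect to $\varrho$, and the $\frac{1+\alpha}2$-H\"older constant of $v$ in $t$.
\end{enumerate}

\subsection{Comparison and stability}

In this subsection the operator satisfies Assumption \ref{a:sc}; an example is $\M^+$. The statements are familiar when $\omega$ is linear \cite{CKS}. We prove them for general $\omega$.

\begin{lemma}\label{l:stab}
The following statements hold on any open set, for $h\in L^p_{loc}$. So do their counterparts for the inequality $\F\le h$.
\begin{enumerate}
\item[(a)] If $v\in\Wl$ and $\F[v]\ge h$ a.e., then $\F[v]\ge h$ in the viscosity sense.
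\item[(b)] Let $v$ be continuous, and let it be a locally uniform limit, or a pointwise supremum, of functions that satisfy $\F\ge h$ in the viscosity sense. Then so does $v$.
\item[(c)] Let $v^k,v\in\Wl$, with $v^k\to v$ locally uniformly. If $\F[v^k]\ge h^k$ a.e. and $h^k\to h$ in $L^p_{loc}$, then $\F[v]\ge h$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that for every $c>0$ there is $L$ such that $\omega(s)\le c+Ls$ for all $s$.

(a) Suppose that $z_0,\ep,\varphi$ are as in Definition \ref{d:visc}. Adding a small multiple of $|z-z_0|^2$ to $\varphi$ and reducing $\ep$, we may assume that the maximum is strict. For a suitable $L$, the function $w=v-\varphi$ satisfies $w_t+\Pu^+(w_{xx})+L|w_x|\ge0$ near $z_0$. By (R1), $w(z_0)\le\max_{\partial Q_r(z_0)}w$ for small $r$, a contradiction.

(b) Suppose again that $z_0,\ep,\varphi$ are as in Definition \ref{d:visc}, with a strict maximum. Let $v^j$ be the approximating sequence or, in the case of a supremum, members of the family with $v^j(z_0)\to v(z_0)$. In both cases $v^j-\varphi$ has local maxima $z_j\to z_0$ with $v^j(z_j)-v(z_j)\to0$. For large $j$ we have $\omega(|v^j-v|)<\ep/2$ near $z_j$. Then $\varphi$ violates the viscosity inequality for $v^j$.

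(c) Put $e=\F[v]-h$. Suppose that $e(z_0)=-2c<0$ at an $L^p$-Lebesgue point $z_0$ of $e$ with respect to parabolic cylinders. The function $w^k=v^k-v$ satisfies
\[
w^k_t+\Pu^+(w^k_{xx})+L|w^k_x|\ge c-|e-e(z_0)|-|h^k-h|-L|w^k|.
\]
Let $\mu=c/(1+2d\Lambda+2L)$. Apply (R1) on $Q_r(z_0)$ to $w^k-\mu(|x-x_0|^2+t-t_0)$ minus its maximum over $\partial Q_r(z_0)$, and let $k\to\infty$. This gives
\[
\mu r^2\le Cr^{2-(d+2)/p}\|e-e(z_0)\|_{L^p(Q_r(z_0))}=o(r^2),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l:cmp}
Let $Q=[s_1,s_2)\times\Omega$, $v\in C(\bar Q)$ and $\varphi\in\Wl(Q)\cap C(\bar Q)$, with $v\le\varphi$ on $\partial Q$. Suppose that, on $Q\cap\{v>\varphi\}$, we have $\F[v]\ge h$ in the viscosity sense and $\varphi_t+F(z,v,\varphi_x,\varphi_{xx})\le h$ a.e. Then $v\le\varphi$ on $Q$.
\end{lemma}

\begin{proof}
Otherwise $v-\varphi-\ep/(t-s_1)$ has a positive interior maximum for small $\ep>0$. Adding $\ep/(t-s_1)$ to $\varphi$ lowers its time derivative by at least $\ep/(s_2-s_1)^2$ and leaves its spatial derivatives unchanged. This contradicts the viscosity inequality.
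\end{proof}

\begin{proposition}\label{p:cmp}
Let Assumptions \ref{a:sc} and \ref{a:mon} hold. Let $v$ be a viscosity solution of \eqref{eq:obs}, and let $u$ be an $L^p$-solution with the same boundary data and a continuous obstacle $\tilde g$. Then $\|u-v\|_{L^\infty}\le e^{\kappa T}\|g-\tilde g\|_{L^\infty}$.
\end{proposition}

\begin{proof}
Suppose not. Then, for one choice of sign and some $\ep>0$, the function $\pm e^{\kappa(t-T)}(v-u)-\ep/t$ attains a maximum $m>\|g-\tilde g\|_{L^\infty}$ at an interior point $z_0$. Put $\zeta(t)=e^{\kappa(T-t)}(m+\ep/t)$. Then $\zeta'\le-\kappa\zeta-\ep/T^2$, and near $z_0$
\[
\|g-\tilde g\|_{L^\infty}<\pm(v-u)\le\zeta .
\]
For the plus sign, $v>g$ near $z_0$ and $u+\zeta$ touches $v$ from above. But
\[
u_t+\zeta'+F(z,v,u_x,u_{xx})\le\F[u]+\kappa\zeta+\zeta'\le-\ep/T^2,
\]
which is impossible. For the minus sign, $u>\tilde g$ near $z_0$, so $\F[u]=0$ there, and $u-\zeta$ touches $v$ from below. But $u_t-\zeta'+F(z,v,u_x,u_{xx})\ge\ep/T^2$, which is also impossible.
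\end{proof}

\subsection{Existence when the obstacle has a defect}

Assumptions \ref{a:dom}--\ref{a:vmo} hold for the rest of Section \ref{sec:p1}. Replacing $b$ by $\max\{b,g\}$ does not change the boundary data, so we assume that $g\le b$ on $\bar\Y$. We first extend (R3) to unbounded data.

\begin{lemma}\label{l:solv}
Let $Q$ and $\phi$ be as in (R3), let $f\in L^p(Q)$, and let $\beta:\bar Q\times\R\to[0,1]$ be continuous. Then $\F[v]=-f\beta(z,v)$ has a solution $v\in\W(Q)$ equal to $\phi$ on $\partial Q$.
\end{lemma}

\begin{proof}
Let $H^n=F+f\beta$ where $G+|f|\le n$, and $H^n=F_0$ elsewhere. Then (R3) applies with $\bar G=(R+G+|f|)\one_{\{G+|f|\le n\}}$ and gives solutions $v^n$. They are bounded in $L^\infty$ by (R1), and hence in $\W(Q)$. A subsequence converges to some $v$, weakly in $\W(Q)$ and uniformly. By interpolation, $v^n_x\to v_x$ in $L^p(Q)$. Therefore
\[
|\F[v^n]+f\beta(z,v^n)|\le\one_{\{G+|f|>n\}}\big(G+|f|+R(1+|v^n|+|v^n_x|)\big)\to0
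\]
in $L^p(Q)$. Apply Lemma \ref{l:stab}(c) in both directions.
\end{proof}

Choose increasing cylinders $\Y^k=[0,T_k)\times\X_k$ with smooth bases, closures in $\Y$, and union $\Y$. By Lemma \ref{l:solv} for the operator $\M^+$, there are $\psi^k\in\W(\Y^k)$ with
\[
\M^+\psi^k=-(1+G)\ \text{ on }\Y^k,\qquad\psi^k=0\ \text{ on }\partial\Y^k .
\]
By (R1) they are nonnegative and uniformly bounded. Extend $\psi^k$ and $G$ by zero to $[0,\infty)\times\R^d$, and put $\psi=\sup_k\psi^k$.

\begin{lemma}\label{l:bar}
$\psi(z)\to0$ as $z$ tends to any point of $\partial\Y$.
\end{lemma}

\begin{proof}
By (R1), $\psi(s,\cdot)\le C\|1+G\|_{L^p((s,T)\times\X)}$. This settles the points with $t=T$.

Next, $\M^+\psi^k\ge-(1+G)$ in the viscosity sense on all of $(0,\infty)\times\R^d$. On $\Y^k$ this is Lemma \ref{l:stab}(a). At any other point, a test function that touches $\psi^k$ from above also touches the zero function from above, and the same lemma applies.

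Fix $\bar x\in\partial\X$ and let $S(r)=\sup\{\psi(t,x):t\ge0,\ |x-\bar x|\le r\}$. By Assumption \ref{a:dom} there are $\tau>0$ and arbitrarily small $r$ with $|B_r(\bar x)\setminus\X|>\tau|B_{2r}|$. Take such an $r$ and a point $z$ with $|x-\bar x|\le r$. The function $S(5r)-\psi^k$ is nonnegative on $Q_{4r}(z)$, and it equals $S(5r)$ on more than a fraction $\tau$ of $Q_{2r}(z)$. Apply (R2) and take the supremum of $\psi^k(z)$ over $k$ and $z$. The result is
\[
S(5r)\le C_\tau\big(S(5r)-S(r)+o(1)\big).
\]
As $r\to0$ the right side tends to zero, so $S(0+)=0$.
\end{proof}

\begin{proposition}\label{p:ex}
If $g$ has a defect $f$, then \eqref{eq:obs} has an $L^p$-solution $u$ that satisfies $\|u\|_{L^\infty}\le CN_0$, \eqref{eq:LS} and \eqref{eq:est}. Moreover, for every $\ep>0$,
\begin{equation}\label{eq:bdry}
|u-b|\le3\ep+C_\ep\psi\quad\text{on }\Y,
\end{equation}
where $C_\ep$ may depend on $b$, but depends on the obstacle only through a bound for $N_0$.
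\end{proposition}

\begin{proof}
Choose smooth $b_k$ with $b\le b_k\le b+1/k$. Choose continuous $\beta_k:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/k,\infty)$. The operator $F(z,\max\{y,g(z)\},q,M)$ satisfies Assumptions \ref{a:sc} and \ref{a:vmo} with a larger $G$. So Lemma \ref{l:solv} gives $u^k\in\W(\Y^k)$, equal to $b_k$ on $\partial\Y^k$, with
\[
u^k_t+F(z,\max\{u^k,g\},u^k_x,u^k_{xx})=-f\beta_k(u^k-g).
\]
On $\{g>u^k\}$ this reads $u^k_t+F(z,g,u^k_x,u^k_{xx})=-f$. Lemma \ref{l:cmp}, with $v=g$ and $\varphi=u^k$, shows that $u^k\ge g$. Consequently
\begin{equation}\label{eq:LSk}
-f\,\one_{\{u^k<g+1/k\}}\le\F[u^k]\le0 .
\end{equation}

\emph{Uniform bound.} Let $w=u^k-\|b\|_{L^\infty}-1$. Where $w>0$ we have $\F[u^k]=0$, so \eqref{eq:pucci} gives $\M^+w+Rw\ge-G-R(2+\|b\|_{L^\infty})$. By (R1), $g\le u^k\le CN_0$.

\emph{Boundary values.} Take a smooth $\phi$ with $|\phi-b|\le\ep$, and let $k\ge1/\ep$. The functions
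\[
w^1=u^k-\phi-2\ep-C_\ep\psi^k,\qquad w^2=\phi-\ep-u^k-C_\ep\psi^k
\]
are nonpositive on $\partial\Y^k$. Where $w^1>0$ we have $u^k>g+1/k$ and so $\F[u^k]=0$. There, by \eqref{eq:pucci} and subadditivity,
\[
\M^+w^1\ge-G-R(1+CN_0)-\M^+\phi+C_\ep(1+G)\ge0
\]
if $C_\ep$ is large. In the same way $\F[u^k]\le0$ gives $\M^+w^2\ge0$. By (R1) both functions are nonpositive, so $u^k$ satisfies \eqref{eq:bdry} on $\Y^k$.

\emph{The limit.} By \eqref{eq:LSk} and (R4), on each compact subset of $\Y$ the $u^k$ are bounded in $\W$ for large $k$. A subsequence converges to some $u\ge g$, weakly in $\Wl(\Y)$ and locally uniformly. The limit satisfies \eqref{eq:bdry}, so by Lemma \ref{l:bar} it extends continuously to $\bar\Y$ with boundary values $b$. We also have
\[
\F[u^k]\ge-f\,\one_{\{u^k<g+1/k\}\cup\{u=g\}},
\]
and the right side tends to $-f\one_{\{u=g\}}$ in $L^p_{loc}$ by dominated convergence. Lemma \ref{l:stab}(c) gives \eqref{eq:LS}, so $u$ is an $L^p$-solution. To obtain \eqref{eq:est}, cover $\Y_{2\delta}$ by at most $C$ cylinders $Q_{\delta/2}(z)$ with $z\in\Y_{2\delta}$, and use (R4) with $h=f\one_{\{u=g\}}+G+R(1+\|u\|_{L^\infty})$.
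\end{proof}

\subsection{The general case}

For $v\in C(\bar\Y)$, let $F^v(z,q,M)=F(z,v(z),q,M)$. This operator satisfies Assumptions \ref{a:sc} and \ref{a:vmo}, with $G+R(1+\|v\|_{L^\infty})$ in place of $G$. It also satisfies Assumption \ref{a:mon} with $\kappa=0$, whether or not $F$ does.

\begin{proof}[Proof of Theorem \ref{th:1}]
(a) Take smooth $g^j\le g$ that converge uniformly to $g$. Each has a defect of the form $G$ plus a constant. Let $u^j$ be the solutions given by Proposition \ref{p:ex}. They are uniformly bounded and satisfy \eqref{eq:bdry} uniformly in $j$.

We claim that $(u^j)$ is precompact in $C(\Y_\delta)$ for each $\delta$. Let $v^{ij}$ be the solution given by Proposition \ref{p:ex} for the operator $F^{u^j}$ and the obstacle $g^i$. Since $u^j$ solves the problem with the same operator and the obstacle $g^j$, Proposition \ref{p:cmp} gives
\[
\|u^j-v^{ij}\|_{L^\infty}\le\|g^j-g^i\|_{L^\infty}.
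\]
The right side is uniformly small for $j\ge i$ when $i$ is large. For fixed $i$, the family $(v^{ij})_j$ is precompact in $C(\Y_\delta)$ by \eqref{eq:est} and (R5). Hence $(u^j)$ is totally bounded, as claimed.

A subsequence therefore converges locally uniformly to some $u\ge g$. By \eqref{eq:bdry}, $u$ takes the boundary values continuously. Near any point of $\Y\cap\{u>g\}$ we have $\F[u^j]=0$ for large $j$. Lemma \ref{l:stab}(a),(b) now shows that $u$ is a viscosity solution. Under Assumption \ref{a:mon}, Proposition \ref{p:cmp} shows that every viscosity solution is the uniform limit of $(u^j)$. This proves uniqueness.

Now let $u$ be any viscosity solution. It also solves the problem with operator $F^u$. By Proposition \ref{p:cmp}, it is the uniform limit of the $L^p$-solutions for $F^u$ and $g^j$. On a compact subset of $\Y\cap\{u>g\}$ these have no contact points for large $j$. By (R4) and Lemma \ref{l:stab}(c), $u\in\Wl$ and $\F[u]=0$ a.e. on $\Y\cap\{u>g\}$. The bound $|u|\le CN_0$ follows from (R1), as in the proof of Proposition \ref{p:ex}.

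(b) Let $u$ be a viscosity solution. For the operator $F^u$, the obstacle has the defect $f+\omega(u-g)$. Proposition \ref{p:ex} gives an $L^p$-solution for $F^u$ and $g$, and by Proposition \ref{p:cmp} it equals $u$. Since $\omega(u-g)$ vanishes on the contact set, \eqref{eq:LS} holds. Estimate \eqref{eq:est} follows from (R4) as before.

(c) If $f$ is a defect for $F$, then $f+c$ is one for $F-c$, and \eqref{eq:LS} gives $\F[u^c]\ge-f$.

For the converse put $f^c=(\F[u^c])^-$, and let $c'\ge c$. The argument for the plus sign in Proposition \ref{p:cmp} uses only that $u$ is a supersolution above its obstacle. It therefore gives $g\le u^{c'}\le u^c$. Off the set $\{u^c=g\}$ we have $f^c=0$. On that set $u^{c'}=u^c$, so the derivatives of the two functions agree a.e. there, and $f^{c'}=f^c$. Hence $f^c$ increases along the integers to some $f$, which lies in $L^p_{loc}$ by hypothesis.

Let $\phi$ be smooth with $g\le\phi\le g+\ep$. The $u^c$ are uniformly bounded, and $\F[u^c]=c$ on $\{u^c>\phi\}$. On this set \eqref{eq:pucci} gives $\M^+(u^c-\phi)\ge-(G+C_\ep-c)^+$, with $C_\ep$ independent of $c$. By (R1), $u^c\le\phi+o(1)$ as $c\to\infty$. Thus $u^c\to g$ uniformly. Since $\F[u^c]\ge-f$, Lemma \ref{l:stab}(a),(b) shows that $f$ is a defect of $g$.
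\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:p2}

\subsection{Convergent series}

\begin{proof}[Proof of (a)]
Write $\langle v\rangle=|v|+|v_t|+|v_x|+|v_{xx}|$. We construct $\Gamma$ such that $\|\Gamma\|_{L^p}\le CE$ and, for each $a$, $\langle g^a\rangle\le\Gamma$ a.e. We may assume that $E>0$.

Put $\tilde e_k=e_k+2^{-k}E$ and $\mathcal N_0=\{0\}$. For $k\ge1$, cover the family by at most $2^k$ balls of radius $\tilde e_k$, each of which meets it, and let $\mathcal N_k$ be the set of centres. For each $v\in\mathcal N_k$ choose $v'\in\mathcal N_{k-1}$ with $\|v-v'\|_{\W}\le\tilde e_k+\tilde e_{k-1}$. Define
\[
\Gamma=\sum_{k\ge1}\max_{v\in\mathcal N_k}\langle v-v'\rangle .
\]
The $p$th power of a maximum is at most the sum of the $p$th powers, so
\[
\|\Gamma\|_{L^p}\le C\sum_{k\ge1}2^{k/p}(\tilde e_k+\tilde e_{k-1})\le CE .
\]
By telescoping, $\langle v\rangle\le\Gamma$ for every centre $v$. Each $g^a$ is a limit of centres in $\W$, so $\langle g^a\rangle\le\Gamma$ a.e. By \eqref{eq:pucci} and Corollary \ref{c:1}(i), $G+C(1+\Gamma)$ is a defect of $g$. Apply Theorem \ref{th:1}.
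\end{proof}

\subsection{Finitely many actions}

\begin{proof}[Proof of (b)]
We have $e_k\le e_0$ for all $k$, and $e_k=0$ once $k\ge1$ and $2^k\ge I$. Hence $E\le CI^{1/p}e_0$.

For optimality take $\X=(0,1)^d$ and $T=1$. All functions will depend only on the first spatial coordinate $s$. Divide $[0,1]$ into $I$ equal intervals $J_i$. Let $J_i'$ be concentric with $J_i$ and of length $l=\frac12I^{-p/(p-1)}\le1/(2I)$. Define $U$ by
\[
U(0)=U'(0)=0,\qquad U''=-(Il)^{-1}\textstyle\sum_i\one_{J_i'} .
\]
Then $|U|,|U'|\le1$ and $\int_{J_i}|U''|^p=2^{p-1}$. Let $g^i$ be the $C^1$ function that equals $U$ on $J_i$ and has second derivative $-5$ elsewhere. Its $\W$ norm is bounded independently of $i$ and $I$.

Consider a point at distance $y$ from $J_i$. The integral of $|U''|$ between $J_i$ and this point is zero if $y\le1/(4I)$. Otherwise it is at most $y+1/I\le5y$. Hence $g^i\le U$, and $g=\max_ig^i=U$. Since $U$ is concave, the solution for the heat operator with $b=U$ is $u=U$. As $I\to\infty$, $N_0$ and $e_0$ stay bounded, while $\|u_{xx}\|_{L^p(\Y_{1/4})}\ge cI^{1/p}$ for some $c>0$.
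\end{proof}

\subsection{Divergent series}

We construct an obstacle that no Sobolev function can touch from above on a set of positive measure.

\begin{proof}[Proof of (c)]
\emph{Step 1: the family.} Replacing $\ep_k$ by $\min\{\ep_k,2^{-k/p}\}$ preserves monotonicity and divergence, so we assume that $\ep_k\le2^{-k/p}$. For $j\ge1$ let $m_j=2^{j/p}(\ep_{j-1}-\ep_j)$. Then
\begin{equation}\label{eq:m}
0\le m_j\le2,\qquad\sum_{j>k}2^{-j/p}m_j=\ep_k,\qquad\sum_jm_j=\infty .
\end{equation}
The last property holds because $\sum_k2^{k/p}\ep_k=\sum_jm_j\sum_{k<j}2^{(k-j)/p}\le C\sum_jm_j$.

Fix $\phi\in C_c^\infty(-1,2)$ with $\phi(s)=s(1-s)$ on $[0,1]$ and $\phi\le0$ elsewhere. For a dyadic interval $J=[i2^{-j},(i+1)2^{-j}]$ put $\phi_J(s)=4^{-j}\phi(2^js-i)$. This function is nonnegative on $J$ and nonpositive outside the interior of $J$. Moreover
\begin{equation}\label{eq:phi}
\phi_J''=-2\ \text{ on }J,\qquad|\phi_J'|\le C2^{-j},\qquad\|\phi_J\|_{W^{2,p}(\R)}\le C2^{-j/p}.
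\end{equation}
A sequence $a\in\{0,1\}^{\mathbb N}$ determines, by successive halving of $[0,1]$, nested closed intervals $J_j(a)$ of length $2^{-j}$. We say that $a$ \emph{codes} their common point. Define
\[
\gamma^a=\sum_{j\ge1}m_j\phi_{J_j(a)},\qquad\gamma=\sup_a\gamma^a .
\]
The first $k$ terms depend only on the first $k$ digits of $a$. By \eqref{eq:m} and \eqref{eq:phi}, the remaining terms have total norm at most $C\ep_k$ in $W^{2,p}(\R)$. So $a\mapsto\gamma^a$ is continuous into $W^{2,p}(\R)\subset C^1(\R)$, and $\gamma$ is continuous. If $a$ codes $s$, then $a$ maximizes every term of the series at $s$. Thus $\gamma(s)=\gamma^a(s)\ge0$.

Let $s(x)$ be a nonconstant affine function of the first coordinate that maps $\bar\X$ into $(0,1)$. Let $\chi$ be a smooth function on $\R^{d+1}$ that equals $-\|\gamma\|_{L^\infty(0,1)}$ on $\partial\Y$ and is positive at some point of $\Y$. Set
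\[
g^a(z)=c\,\big(\chi(z)+\gamma^a(s(x))\big).
\]
For small $c>0$ we have $e_k\le\ep_k$ for all $k\ge0$. The obstacle $g=c(\chi+\gamma\circ s)$ is continuous, nonpositive on $\partial\Y$, and positive somewhere in $\Y$.

\emph{Step 2: if $u\ge g$ is continuous and in $W^{1,2,1}_{loc}(\Y)$, then $\Y\cap\{u=g\}$ is a null set.} On almost every line parallel to the first spatial axis, $U=u/c-\chi$ is a function of $s$ with a locally absolutely continuous derivative, and $U\ge\gamma$. By Fubini's theorem it suffices to show that $Z=\{U=\gamma\}$ is null on such a line.

Suppose not. Choose a density point $s\in Z$ at which $U'$ is differentiable, and let $a$ code $s$. For every large $n$ there is $s'\in Z\cap J_n(a)$ with $|s'-s|\ge2^{-n-2}$. Choose a code $a'$ of $s'$ with the same first $n$ digits as $a$. The function $U$ touches $\gamma^a$ from above at $s$, and $\gamma^{a'}$ at $s'$. Therefore $U'(s)=(\gamma^a)'(s)$ and $U'(s')=(\gamma^{a'})'(s')$. In these two series the terms with $j\le n$ are the same functions, and they are quadratic on $J_n(a)$. The terms with $j>n$ contribute $O(2^{-n})$ to the derivatives. Hence
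\[
\frac{U'(s')-U'(s)}{s'-s}=-2\sum_{j\le n}m_j+O(1)\longrightarrow-\infty ,
\]
which contradicts the differentiability of $U'$ at $s$.

\emph{Step 3: conclusion.} By Step 2, an $L^p$-solution $u$ would satisfy $\F[u]=0$ a.e. on $\Y$. Then $u$ and $0$ would both solve \eqref{eq:obs} with a constant obstacle lying below both. Proposition \ref{p:cmp} would give $u=0$, which is incompatible with $u\ge g$.

For the heat operator, suppose that the viscosity solution is in $W^{1,2,1}_{loc}$. By Step 2 and Theorem \ref{th:1}(a) it solves the heat equation a.e., hence in distributions, hence classically. So it vanishes, and we reach the same contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec:p3}

We use repeatedly that $r^{1+\alpha}\le\Theta(r)$ for $r\le1$, and that $\Theta(\nu r)\ge\nu^{1+\alpha}\Theta(r)$ for $\nu\le1$. Note also that $2-(d+2)/p=1+\alpha$.

\subsection{Contact points}

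Fix a contact point $z_0\in\Y_{2\delta}$. Put $w=u-\ell_{z_0}$ and $h=G+R(1+\|u\|_{L^\infty}+K)$. Then $\|h\|_{L^p}\le CN$, and $|w|\le CN$ on $D_\delta(z_0)\subset\Y_\delta$. By Assumption \ref{a:sc}, in the viscosity sense,
\begin{equation}\label{eq:w}
\M^-w\le h\ \text{ on }\Y,\qquad\M^+w\ge-h\ \text{ on }\Y\cap\{u>g\}.
\end{equation}
The second inequality may fail on the contact set. The next lemma shows that this costs only an error of order $\Theta(r)$ at scale $r$.

\begin{lemma}\label{l:approx}
Let $r\le\delta/2$ and $Q=[s_1,s_2)\times B_r(x_0)\subset D_\delta(z_0)$, with $s_2-s_1\le r^2$. Suppose that $\Psi\in\W(Q)$ satisfies $\Psi\ge w$ on $\partial Q$, and $\M^+\Psi\le-h$ a.e. on $\{w>\Psi\}$. Then $w\le\Psi+K\Theta(2r)$ on $Q$.
\end{lemma}

\begin{proof}
Let $z_1\in Q$ be a contact point, and put $Q'=Q\cap\{t\ge t_1\}\subset Q_{2r}(z_1)$. The function $L=\ell_{z_1}-\ell_{z_0}-K\Theta(2r)$ is affine in $x$ and independent of $t$, so $\M^+L\ge0$. By Assumption \ref{a:one}, $L\le g-\ell_{z_0}\le w$ on $\bar Q'$. Hence $L\le\Psi$ on $\partial Q'$, and $Q'\cap\{L>\Psi\}\subset\{w>\Psi\}$. On the latter set $\M^+(L-\Psi)\ge0$. By (R1), $L\le\Psi$ on $Q'$. In particular
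\[
w(z_1)=L(z_1)+K\Theta(2r)\le\Psi(z_1)+K\Theta(2r).
\]
Thus the set $\{w>\Psi+K\Theta(2r)\}$ contains no contact points. By \eqref{eq:w} and Lemma \ref{l:cmp} for $\M^+$, it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}(a)]
Let $r\le\delta/2$ and $c_0=1+2d\Lambda+2R$.

\emph{Step 1: later times.} Let $S(r)=\sup_{Q_r(z_0)}w\ge0$. The function $w+K\Theta(2r)$ is nonnegative on $Q_{2r}(z_0)$ and equals $K\Theta(2r)$ at $z_0$. By \eqref{eq:w} and (R2), for each $\tau\in(0,1)$ there is a level $m=C_\tau N\Theta(r)$ such that $V=Q_r(z_0)\cap\{w>m\}$ has measure at most $\tau|Q_r|$. By Lemma \ref{l:solv} for $\M^+$, there is $\varphi\in\W(Q_r(z_0))$ with zero boundary values and
\[
\M^+\varphi=-h-c_0r^{-2}S(r)\one_V .
\]
By (R1), $0\le\varphi\le CN\Theta(r)+C\tau^{1/p}S(r)$, where $C$ does not depend on $\tau$. Put
\[
\Psi=m+\varphi+r^{-2}S(r)\big(|x-x_0|^2+t-t_0\big).
\]
Then $\Psi\ge w$ on $\partial Q_r(z_0)$, the set $\{w>\Psi\}$ lies in $V$, and $\M^+\Psi\le-h$ a.e. on $V$. Lemma \ref{l:approx} gives, for $\nu\in(0,1)$,
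\[
S(\nu r)\le\big(2\nu^2+C\tau^{1/p}\big)S(r)+C_\tau'N\Theta(r).
\]
Since $\alpha<1$, we can fix first $\nu$ and then $\tau$ so that the factor in parentheses is at most $\frac12\nu^{1+\alpha}$. Then
\[
\frac{S(\nu r)}{\Theta(\nu r)}\le\frac12\,\frac{S(r)}{\Theta(r)}+CN .
\]
For $\nu\delta/2\le r\le\delta/2$ we have $S(r)/\Theta(r)\le CN$. By iteration the same bound, with a larger $C$, holds for all $r\le\delta/2$. Since also $w\ge-K\Theta(r)$ on $Q_r(z_0)$, we conclude that $|w|\le CN\Theta(r)$ there.

\emph{Step 2: earlier times.} Suppose that $t_0>0$. Let $Q_r^-=[(t_0-r^2)^+,t_0)\times B_r(x_0)$ and $S^-(r)=\sup_{Q_r^-}|w|$. Solve $\M^+\varphi=-h$ on $Q_r^-$ with zero boundary values, so that $0\le\varphi\le CN\Theta(r)$. Put
\[
\Psi=CN\Theta(r)+\varphi+r^{-2}S^-(r)\big(|x-x_0|^2+c_0(t_0-t)\big).
\]
Then $\M^+\Psi\le-h$. Also $\Psi\ge|w|$ on $\partial Q_r^-$, where Step 1 is used at $t=t_0$. Lemma \ref{l:approx} gives $w\le\Psi+K\Theta(2r)$. The first inequality in \eqref{eq:w} and Lemma \ref{l:cmp} give $-w\le\Psi$. Hence
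\[
S^-(\nu r)\le(1+c_0)\nu^2S^-(r)+CN\Theta(r),
\]
and the iteration of Step 1 yields $S^-(r)\le CN\Theta(r)$. This proves \eqref{eq:fit}.

Finally, on $\{t_0\}\times B_r(x_0)$ we have $\ell_{z_0}-K\Theta(r)\le g\le u\le\ell_{z_0}+CN\Theta(r)$. Since $\Theta(r)=o(r)$, both $g$ and $u$ are differentiable in $x$ at $z_0$, with the gradient of $\ell_{z_0}$.
\end{proof}

\subsection{The gradient estimate}

\begin{proof}[Proof of Theorem \ref{th:3}(b)]
At contact points \eqref{eq:taylor} follows from (a). So let $z_0\in\Y_{3\delta}$ satisfy $u(z_0)>g(z_0)$. Let $\rho$ be the largest number in $(0,\delta/4]$ such that $Q_\rho(z_0)\subset\{u>g\}$. There is an affine function $\ell$ of $x$, with slope at most $K$, such that $w=u-\ell$ satisfies
\begin{equation}\label{eq:large}
|w|\le CN\Theta(r)\quad\text{on }Q_r(z_0),\qquad\rho\le r\le\delta/4 .
\end{equation}
Indeed, if $\rho=\delta/4$ we take $\ell=0$. Otherwise $\bar Q_\rho(z_0)$ contains a contact point $z_*\in\Y_{2\delta}$, and $Q_r(z_0)\subset D_{2r}(z_*)$ for $r\ge\rho$. In that case (a) gives \eqref{eq:large} with $\ell=\ell_{z_*}$.

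By Theorem \ref{th:1}(a), $w\in\W(Q_{\rho/2}(z_0))$, and $|w_t+F_0(\cdot,w_{xx})|\le h+R|w_x|$ there, with $h$ as above. By (R4) and \eqref{eq:large},
\[
\big\||w_t|+|w_{xx}|+\rho^{-1}|w_x|\big\|_{L^p(Q_{\rho/4}(z_0))}\le CN\rho^{-\alpha}\vartheta(\rho).
\]
After rescaling, (R5) gives $|w_x(z_0)|\le CN\vartheta(\rho)$. For $r\le\rho/4$ it also bounds the remainder in \eqref{eq:taylor} by
\[
CNr^{1+\alpha}\rho^{-\alpha}\vartheta(\rho)\le CN\Theta(r).
\]
For $\rho/4\le r\le\delta/4$, the remainder is at most $2\sup_{Q_r(z_0)}|w|+r|w_x(z_0)|$. By \eqref{eq:large}, used at the radius $\max\{r,\rho\}$, this is at most $CN\Theta(r)$. Thus \eqref{eq:taylor} holds at every point of $\Y_{3\delta}$.

Taking $r=\delta/4$ in \eqref{eq:taylor} gives $|u_x|\le CN$ on $\Y_{3\delta}$. This proves \eqref{eq:grad} when $r:=\varrho(z_0,z_1)\ge\delta/8$. If $0<r<\delta/8$, assume by symmetry that $t_0\le t_1$. Then $Q_r(z_1)\subset Q_{2r}(z_0)$. By \eqref{eq:taylor}, the tangent planes of $u$ at $z_0$ and $z_1$ differ by at most $CN\Theta(r)$ on $B_r(x_1)$. Their gradients therefore differ by at most $CN\vartheta(r)$.
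\end{proof}

\end{document}
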